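\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Asymptotic Size of Radar Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section*{Abstract}
Golomb and Taylor asked for the largest number $G(N)$ of columns in a radar
array with $N$ rows. The best published bounds appear to date from 1997, and
place the upper limit of $G(N)/N$ between $2.732$ and about $2.802$.
We prove that $G(N)/N$ converges, and we identify its limit by means of a
sequence of explicit linear programs that compute it to any prescribed
accuracy. We also improve both bounds, by showing that the limit lies between
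$2.7341$ and $2.7442$.

\section{Introduction}
A \emph{radar array} is a matrix with entries in $\{0,1\}$ that has exactly
one $1$ in each column, and that has at most one $1$ in common with each of its
nonzero horizontal shifts. Golomb and Taylor introduced these arrays in 1982
as a model for frequency hopping signals with small aperiodic
autocorrelation~\cite{Golomb-Taylor}. The rows represent frequencies and the
columns represent time slots. Only horizontal shifts are considered because
the Doppler shift of the target is taken to be negligible; when vertical
shifts are also considered, one obtains sonar sequences and Costas arrays.

We shall identify each row with the set of columns in which it has a~$1$.
A radar array with $N$ rows and $M$ columns is then a partition of
$\{1,\ldots,M\}$ into $N$ sets, some possibly empty, such that no positive
integer occurs more than once as the difference of two members of a common
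set. The basic problem is to find the largest number $G(N)$ of columns that
can be achieved with $N$ rows.

Golomb and Taylor showed that $G(N)/N$ lies asymptotically between $2$
and~$3$, and Robinson improved the lower bound~\cite{Robinson}. Blokhuis and
Tiersma narrowed the range to that between $5/2$ and $(9+\sqrt5)/4$
\cite{Blokhuis-Tiersma}. Zhang and Tu then proved that the upper limit of
$G(N)/N$ lies between $306/113$ and $(20+\sqrt6)/8$ \cite{Zhang-Tu}, and in
1997 Hamkins and Zeger replaced these values by $276/101=2.7326\ldots$ and
approximately $2.802$ \cite{Hamkins-Zeger}. Further constructions were given
by Ge, Ling, and Miao~\cite{Ge-Ling-Miao}.

To our knowledge, the bounds of Hamkins and Zeger have not since been
improved, and it has remained open whether $G(N)/N$ has a limit at all. We
settle the question of convergence, and reduce the gap between the bounds by a
factor of almost seven.

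\begin{theorem}\label{Main-Theorem}
The ratio $G(N)/N$ tends to a computable limit $\gamma$ as $N\to\infty$.
We have $G(N)\le\gamma N$ for every $N$, and
\[
2.7341<\frac{216}{79}\le\gamma<2.7442 .
\]
\end{theorem}

Theorem~\ref{Limit-Theorem} below characterizes $\gamma$ exactly, with an
explicit error term for its finite approximations. We do not obtain a closed
form for~$\gamma$, and we do not claim that either bound is sharp.

The earlier lower bounds come from expanding a small array, each of whose
columns is replaced by an interval of columns \cite{Zhang-Tu},
\cite{Hamkins-Zeger}. We keep this idea, but observe that the small array need
only be a fractional one, because the expansion can be carried out using the
matching theorem of Frankl, R\"odl, and Pippenger \cite{Frankl-Rodl} in the
form due to Kahn~\cite{Kahn}. For the related problem of difference triangle
sets, asymptotically optimal packings were obtained by Chee and
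Colbourn~\cite{Chee-Colbourn}, and linear programming bounds by Lorentzen and
Nilsen~\cite{Lorentzen-Nilsen} and by Shearer~\cite{Shearer}. The upper bound
of \cite{Blokhuis-Tiersma} can be derived by estimating the sum of the
differences that occur in an array. Our improvement comes mainly from
estimating the sum of their squares, which is controlled by the second moment
of the columns.

\section{Fractional Radar Arrays and the Existence of the Limit}

Let $R(M)$ be the least number of rows in a radar array with $M$ columns.
Deleting the last column shows that $R$ is nondecreasing. A row with $s$
members produces $\binom s2\ge 2s-3$ differences, and only $M-1$ differences
are available, so that
\begin{equation}\label{Trivial-Bounds}
M/3\le R(M)\le M .
\end{equation}

Let $m$ be a positive integer. A \emph{block} of order $m$ is a nonempty
multiset of at most $m$ elements of $\{1,\ldots,m\}$. For a block
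$B=\{i_1,\ldots,i_s\}$, let $c_i(B)$ be the multiplicity of $i$ in~$B$, and
let $e_d(B)$ be the number of pairs $j<k$ for which $|i_j-i_k|=d$.
A \emph{fractional radar array} of order $m$ is an assignment of real weights
$w_B\ge0$ to the blocks of order $m$ such that
\begin{align}
\sum_B w_B\,c_i(B)&=1 &&\text{for $1\le i\le m$,}\label{Column-Condition}\\
\sum_B w_B\,e_d(B)&\le1 &&\text{for $d\ge1$,}\label{Difference-Condition}\\
\sum_B w_B\,e_0(B)&\le\tfrac12 .\label{Zero-Condition}
\end{align}
Let $R^*(m)$ be the least possible total weight $\sum_B w_B$. This is the
value of a finite linear program with rational coefficients. Giving weight $1$
to each nonempty row of a radar array shows that
\begin{equation}\label{Relaxation}
R^*(m)\le R(m).
\end{equation}

Throughout this section we write $\Lambda(x)=\max(0,1-|x|)$, and note that
$\sum_{d\in\Z}\Lambda(x-d)=1$ for all real~$x$.

\begin{theorem}\label{Limit-Theorem}
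The ratio $R(M)/M$ tends to a limit $\rho\in[1/3,1]$ as $M\to\infty$, and for
every positive integer $m$,
\[
\rho\le\frac{R^*(m)}{m}\le\rho+\frac5m .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{Expansion-Lemma} below and \eqref{Relaxation}, every $m$
satisfies
\[
\limsup_{M\to\infty}\frac{R(M)}{M}\le\frac{R^*(m)}{m}\le\frac{R(m)}{m}.
\]
Taking the lower limit as $m\to\infty$ shows that $\rho$ exists. It lies in
$[1/3,1]$ by \eqref{Trivial-Bounds}, and we have also proved the first
inequality.

For the second inequality, we compress a large radar array into a fractional
one. Let $M=(m+1)n$, and take a radar array with $R(M)$ rows whose columns are
labeled $0,\ldots,M-1$. Split each row having $s>m$ members into $\ceil{s/m}$
rows having at most $m$ members. This adds at most $(s-1)/m\le s(s-1)/m^2$
rows. The sum of $s(s-1)$ over the original rows is less than $2M$, so the new
array has at most $R(M)+2M/m^2$ rows.

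For $u\in\{0,\ldots,n-1\}$, define $\pi_u(x)=\floor{(x+u)/n}$. For each row
and each~$u$, form the multiset of images of the members of the row under
$\pi_u$, and discard the images that are not in $\{1,\ldots,m\}$. If what
remains is nonempty, it is a block of order~$m$, and we add $1/n^2$ to its
weight.

Each $i\in\{1,\ldots,m\}$ is the image under $\pi_u$ of exactly $n$ columns,
which gives \eqref{Column-Condition}. If $y-x=\delta>0$, then the number of
$u$ for which $\pi_u(y)-\pi_u(x)=d$ is $n\Lambda(\delta/n-d)$. Each $\delta$
occurs at most once as a difference within a row, and so
\[
\sum_B w_B\,e_d(B)\le\frac1n\sum_{\delta\ge1}\Lambda(\delta/n-d).
\]
The right hand side equals $1$ for $d\ge1$, and equals $(n-1)/(2n)$ for $d=0$.
This gives \eqref{Difference-Condition} and \eqref{Zero-Condition}. Therefore
\[
R^*(m)\le\frac{R(M)+2M/m^2}{n}=(m+1)\Big(\frac{R(M)}{M}+\frac{2}{m^2}\Big).
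\]
Let $n\to\infty$, divide by $m$, and use $\rho\le1$ and $2(m+1)/m^3\le4/m$.
\end{proof}

It remains to expand a fractional radar array into a genuine one. We use the
following result~\cite{Kahn}, in which a \emph{matching} is a set of pairwise
disjoint edges.

\begin{theorem}[Frankl--R\"odl, Pippenger, Kahn]\label{Matching-Theorem}
For every positive integer $r$ and every $\epsilon>0$, there is an $\eta>0$
with the following property. Suppose that the edges of a finite $r$-uniform
hypergraph carry nonnegative weights with sum~$T$, that the edges through any
one vertex have total weight at most~$1$, and that the edges through any two
distinct vertices have total weight at most~$\eta$. Then the hypergraph has a
matching with at least $(1-\epsilon)T$ edges.
\end{theorem}

\begin{lemma}\label{Expansion-Lemma}
For every positive integer $m$,
\[
\limsup_{M\to\infty}\frac{R(M)}{M}\le\frac{R^*(m)}{m}.
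\]
\end{lemma}
\begin{proof}
Fix a fractional radar array of order $m$ and total weight $R^*(m)$, and
consider only its blocks of positive weight. Implied constants may depend on
this array. Since $R$ is nondecreasing, it is enough to treat $M=mn$ as
$n\to\infty$. Put $I_i=\{(i-1)n+1,\ldots,in\}$ and $r=\binom{m+1}{2}+1$.

We construct a weighted $r$-uniform hypergraph. It has a \emph{column vertex}
for each of $1,\ldots,M$, and a \emph{difference vertex} for each of
$1,\ldots,M-1$. In addition, each block $B$ of size $s$ has its own
$r-\binom{s+1}{2}\ge1$ disjoint \emph{pools}, each containing $\ceil{nw_B}$
further vertices.

For a block $B=\{i_1,\ldots,i_s\}$, choose $x_j$ from $I_{i_j}$ for each~$j$,
and choose one vertex from each pool of~$B$, making all choices uniformly and
independently. Call the outcome \emph{good} if the $\binom s2$ numbers
$|x_j-x_k|$ with $j<k$ are nonzero and distinct. An outcome that is not good
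satisfies one of $O(1)$ nontrivial linear equations in the~$x_j$, so the
outcome is good with probability $1-O(1/n)$. A good outcome determines a set
of $r$ vertices, namely the columns $x_j$, the differences $|x_j-x_k|$, and
the chosen pool vertices. We call this set an edge \emph{of type~$B$}, and
give it weight $nw_B$ times the probability that it arises. The total weight
of all edges is then $nR^*(m)-O(1)$.

We first bound the weight through one vertex. For a pool vertex of $B$ it is
at most $nw_B/\ceil{nw_B}\le1$. For a column vertex in $I_i$ it is at most
$\sum_B nw_B\,c_i(B)/n=1$, by \eqref{Column-Condition}. Now let $\delta\ge1$.
If $j\ne k$ and $|i_j-i_k|=d$, then the probability that $|x_j-x_k|=\delta$ is
$\Lambda(\delta/n-d)/n$ when $d\ge1$, and is $2\Lambda(\delta/n)/n$ when
$d=0$. By \eqref{Difference-Condition} and \eqref{Zero-Condition}, the weight
through the difference vertex $\delta$ is therefore at most
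\[
\sum_{d\ge0}\Lambda(\delta/n-d)=1 .
\]

We next bound the weight through two distinct vertices. Any two of the linear
forms $x_j$ and $x_j-x_k$ (with $j<k$) are linearly independent, so they take
prescribed values with probability at most $1/n^2$. Any one of them takes a
prescribed value with probability at most $1/n$. A given pool vertex is chosen
with probability $O(1/n)$, independently of the $x_j$ and of the other pools,
and two vertices from the same pool are never both chosen. Hence, for
each~$B$, the random edge contains two given vertices with probability
$O(1/n^2)$. The weight through these two vertices is thus $O(1/n)$.

Theorem~\ref{Matching-Theorem} now supplies a matching with at least
$nR^*(m)-o(n)$ edges. Let $n_B$ be the number of its edges of type~$B$. The
pools force $n_B\le\ceil{nw_B}$ for every~$B$, and since
$\sum_Bw_B=R^*(m)$, it follows that $n_B=nw_B+o(n)$ for every~$B$.

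Use the column vertices of each edge of the matching as a row. These
$nR^*(m)+o(n)$ rows are disjoint, and all their differences are distinct. By
\eqref{Column-Condition}, they cover $\sum_Bn_B|B|=mn-o(n)$ columns. Place
each remaining column in a row of its own, to conclude that
$R(mn)\le nR^*(m)+o(n)$.
\end{proof}

\section{Bounds on the Limiting Ratio}

Put $\gamma=1/\rho$. We begin by expressing Theorem~\ref{Limit-Theorem} in
terms of~$G$.

\begin{corollary}\label{Limit-Corollary}
We have $G(N)/N\to\gamma$ as $N\to\infty$, and $G(N)\le\gamma N$ for
every~$N$. The number $\gamma$ is computable, and $\gamma\ge m/R^*(m)$ for
every~$m$.
\end{corollary}
\begin{proof}
The definitions give $R(G(N))\le N<R(G(N)+1)$. Divide by $G(N)$, which tends
to infinity, to obtain $N/G(N)\to\rho$. By Theorem~\ref{Limit-Theorem} and
\eqref{Relaxation}, we have $\rho\,G(N)\le R(G(N))\le N$. The remaining
statements follow from the two inequalities in Theorem~\ref{Limit-Theorem},
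because $\rho\ge1/3$ and $R^*(m)$ can be calculated exactly.
\end{proof}

Each fractional radar array therefore gives a lower bound on~$\gamma$. Order
$16$ is already sufficient to pass the value $276/101$.

\begin{corollary}\label{Lower-Corollary}
We have $\gamma\ge216/79$.
\end{corollary}
\begin{proof}
Consider the following blocks of order~$16$, each listed with its differences
and with a positive integer~$t$.
\[
\begin{array}{llr@{\qquad\qquad}llr}
\text{block}&\text{differences}&t&\text{block}&\text{differences}&t\\ \hline
\{2,6,16\}&4,10,14&37&\{5,5,14\}&0,9,9&10\\
\{2,7,16\}&5,9,14&11&\{5,6,14\}&1,8,9&4\\
\{2,8,16\}&6,8,14&3&\{4,7,13\}&3,6,9&17\\
\{3,5,16\}&2,11,13&38&\{5,5,13\}&0,8,8&7\\
\{4,4,16\}&0,12,12&10&\{5,6,13\}&1,7,8&15\\
\{4,5,16\}&1,11,12&9&\{5,7,13\}&2,6,8&4\\
\{2,8,15\}&6,7,13&16&\{5,8,13\}&3,5,8&2\\
\{3,8,15\}&5,7,12&23&\{8,9\}&1&24\\
\{3,9,15\}&6,6,12&2&\{7,10\}&3&31\\
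\{3,8,14\}&5,6,11&7&\{6,9\}&3&4\\
\{4,5,14\}&1,9,10&2&\{6,10\}&4&14\\
\{4,6,14\}&2,8,10&12&\{6,11\}&5&11\\
\{4,8,14\}&4,6,10&3&&&
\end{array}
\]
Count each block $t$ times, so that there are $316$ blocks in all. For each
$i\in\{1,\ldots,8\}$, the elements $i$ and $17-i$ together occur $108$ times.
The difference $0$ occurs $27$ times, each of the differences $1,\ldots,13$
occurs $54$ times, the difference $14$ occurs $51$ times, and no larger
difference occurs.

Give weight $t/108$ to each listed block, and a further weight $t/108$ to its
image under the reflection $i\mapsto17-i$. Reflection preserves differences,
so the counts above establish \eqref{Column-Condition},
\eqref{Difference-Condition}, and \eqref{Zero-Condition}. Hence
$R^*(16)\le316/54$, and Corollary~\ref{Limit-Corollary} gives
$\gamma\ge16\cdot54/316=216/79$.
\end{proof}

For the upper bound, we assign a value to each column and a cost to each
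difference, in such a way that no row can make a large profit. To keep the
constants integral, we scale the columns to lie in $[-48,48]$. For
$|x|\le48$ and $d\ge0$, define
\begin{align*}
\phi(x)&=\max\big(0,\ 32|x|-704,\ 20-(|x|-8)^2\big),\\
v(x)&=16602-3x^2-\phi(x),\\
g(d)&=\max\big(0,\ 8961-d^2-16d\big).
\end{align*}
Since $8961=87^2+16\cdot87$, the function $g$ is nonincreasing and vanishes
precisely when $d\ge87$. The \emph{profit} of a finite set
$S\subseteq[-48,48]$ is
\[
P(S)=\sum_{x\in S}v(x)-\sum_{\substack{x,y\in S\\ x<y}}g(y-x).
\]

\begin{theorem}\label{Upper-Theorem}
We have $\gamma<2.7442$.
\end{theorem}
\begin{proof}
Take a radar array with $M$ columns and $R(M)$ rows, and place column $j$ at
the point $x_j=96(j-\tfrac12)/M-48$. Each row has profit at most $24331$, by
Lemma~\ref{Profit-Lemma} below. Sum this over the rows. Every column occurs
once, every difference occurs at most once, and $g$ is nonnegative, so
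\[
24331\,R(M)\ge\sum_{j=1}^Mv(x_j)-\sum_{\delta=1}^{M}g(96\delta/M).
\]
Multiply by $96/M$ and let $M\to\infty$, to find that
\begin{equation}\label{Integral-Bound}
96\cdot24331\,\rho\ge\int_{-48}^{48}v(x)\,dx-\int_0^{87}g(y)\,dy .
\end{equation}
The function $\phi$ equals $32(|x|-22)$ for $|x|\ge22$, equals
$20-(|x|-8)^2$ for $\big||x|-8\big|\le\sqrt{20}$, and vanishes elsewhere.
Therefore
\begin{align*}
\int_{-48}^{48}v(x)\,dx
&=96\cdot16602-2\cdot48^3-32\cdot26^2-\tfrac83\cdot20^{3/2}>1350737,\\
\int_0^{87}g(y)\,dy&=87\cdot8961-\tfrac13\cdot87^3-8\cdot87^2=499554 .
\end{align*}
Substitution in \eqref{Integral-Bound} gives $\gamma<2335776/851183<2.7442$.
\end{proof}

Theorem~\ref{Main-Theorem} is the combination of
Corollaries~\ref{Limit-Corollary} and~\ref{Lower-Corollary} with
Theorem~\ref{Upper-Theorem}. Only the bound on the profit of a row is still to
be established.

\begin{lemma}\label{Profit-Lemma}
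Every finite set $S\subseteq[-48,48]$ satisfies $P(S)\le24331$.
\end{lemma}
\begin{proof}
Write $V=16602$ and $F=8961$. Let the members of $S$ be $x_1<\cdots<x_s$, and
put $d_{jk}=x_k-x_j$ for $j<k$. We shall use $g(d)\ge F-d^2-16d$, together
with the classical inequality
\begin{equation}\label{Variance}
\sum_{j<k}d_{jk}^2=s\sum_jx_j^2-\Big(\sum_jx_j\Big)^2\le s\sum_jx_j^2 .
\end{equation}
If $s\le1$, then $P(S)\le V$.

Suppose that $s=2$. The inequality $\phi(x)\ge20-(|x|-8)^2$ gives
$v(x)\le V+44-2x^2-16|x|$. By \eqref{Variance} and $d_{12}\le|x_1|+|x_2|$,
\[
P(S)\le2V+88-F=24331 .
\]

Suppose that $s=3$. The three differences have sum $2(x_3-x_1)$, so
\[
16\sum_{j<k}d_{jk}\le32|x_1|+32|x_3|\le\phi(x_1)+\phi(x_3)+1408 .
\]
By \eqref{Variance} and $\phi(x_2)\ge0$,
\[
P(S)\le3V-3F+1408=24331 .
\]

Suppose that $s=4$. Here we use the sharper bound
$g(d)\ge F-\min(d^2,87^2)-16d$, which gives $P(S)\le4V-6F+Q+L$, where
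\[
Q=\sum_{j<k}\min(d_{jk}^2,87^2)-3\sum_jx_j^2,
\qquad
L=16\sum_{j<k}d_{jk}-\sum_j\phi(x_j).
\]
In $Q$, bound the term for $d_{14}$ by $87^2$ and each other term by
$d_{jk}^2$, and apply \eqref{Variance}. This yields
\[
Q\le87^2-\tfrac34d_{14}^2
+\tfrac14\big((d_{12}^2+d_{24}^2)+(d_{13}^2+d_{34}^2)+d_{23}^2\big)\le87^2,
\]
because each of the three grouped terms is at most $d_{14}^2$. In $L$, we have
\[
16\sum_{j<k}d_{jk}=48(x_4-x_1)+16(x_3-x_2).
\]
Since $\phi(x)\ge32\max(0,|x|-22)$, every $x\in[-48,48]$ satisfies
$48|x|-\phi(x)\le1472$ and $16|x|-\phi(x)\le352$. Hence
$L\le2\cdot1472+2\cdot352=3648$, and
\[
P(S)\le4V-6F+87^2+3648=23859 .
\]

Finally, suppose that $s\ge5$, and put $x=x_3$. At least two members of $S$
lie on each side of~$x$. As $g$ is nonnegative and nonincreasing, the
differences involving $x$ have total cost at least
\[
2g(48+x)+2g(48-x)\ge23556-4x^2\ge V-3x^2\ge v(x),
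\]
where the middle inequality holds because $x^2\le48^2$. Therefore
$P(S)\le P(S\setminus\{x\})$, and the lemma follows by induction on~$s$.
\end{proof}

\end{document}
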